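\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cN}{\mathcal N}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\An}{\operatorname{An}}
\newcommand{\PP}{\mathbb P}

\title{Information Aggregation among Identical Agents:\\ Which Networks Can Be Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which observation networks can be uniquely best for the last agent in a sequential social learning problem. Noguchi, Sato, Shimizu and Sugano (2026) show that every network in which she observes all predecessors can be, if agents differ both in their priors and in their information structures. We show that either difference alone is enough, and that it generates every ranking of these networks. We then solve the canonical case of a common prior and identically distributed signals. For every prior, a network can be uniquely optimal if and only if it is \emph{layered}: the last agent observes everyone, and her predecessors form cohorts that observe the preceding cohort and any selection of earlier cohorts. Identifying networks that differ only in the names of agents does not restore the general result. With thirteen or more agents, there is a network whose payoff is always a fixed weighted average of the payoffs of two structurally different networks.
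\end{abstract}

\section{Introduction}

A manager who decides after a series of experts learns from their recommendations. How much she learns depends on which recommendations the experts saw before making their own. Which patterns of observation could be best for her? Does the answer require the experts to be different from one another?

We study these questions in the model of Noguchi, Sato, Shimizu and Sugano (2026), henceforth NSSS. Finitely many Bayesian agents guess a binary state in turn. Each sees a private signal and the actions of her neighbors. A network is \emph{rationalizable} if some priors and information structures make it strictly better for the last agent than every other network. The main theorem of NSSS states that a network is rationalizable exactly when the last agent observes all predecessors. Its proof gives each agent her own prior and her own information structure. For a common prior and a common information structure, which is the standard specification in social learning, NSSS establish rationalizability of two networks, the star and the complete network.

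Theorem~\ref{thm:one} strengthens their characterization in two ways. First, it needs only one source of heterogeneity: the agents may share any given prior, or they may share an information structure. Second, it determines the whole payoff profile. Any assignment of numbers to the networks in which the last agent observes everyone is, up to a positive affine transformation, her payoff in such an environment.

Theorem~\ref{thm:iid}, our main result, removes heterogeneity altogether. With a common prior and identically distributed signals, the rationalizable networks are exactly the \emph{layered} ones. With $N$ agents there are more than $2^{(N-2)(N-3)/2}$ of these. They include the star, the complete network, and the line in which each expert sees only the previous expert.

The difficulty is that a signal introduced to influence one agent is received by all agents. We overcome it by using the fact that an agent's threshold depends on her position in the network. A rare signal placed just below a threshold rewards networks in which agents reach that threshold. A rare signal placed just above it makes the actions of agents who overshoot slightly less informative, and this causes later agents to miss their own thresholds. Together the two signals hold each cohort at its intended threshold. The last cohort has no later cohort to discipline it and needs a separate argument.

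A network that is not layered always ties with a copy of itself in which two agents have exchanged names. One might therefore expect the theorem of NSSS to hold for identical agents once such copies are identified. Proposition~\ref{prop:cycles} disproves this for every $N\geq13$.

\subsection{Literature}

The model descends from Banerjee (1992), Bikhchandani, Hirshleifer and Welch (1992), and Smith and S{\o}rensen (2000). Acemoglu, Dahleh, Lobel and Ozdaglar (2011) and Sugano (2026) ask which networks lead to learning in the long run. Tay, Tsitsiklis and Win (2008) compare large networks of identical sensors whose decision rules are chosen by a designer. Our comparison is at a finite horizon, and each agent maximizes her own payoff.

The closest paper is NSSS. We take from it the notion of rationalizability and three techniques: separating the likelihood ratios of different observations by a generic choice of parameters, giving the last agent rare test signals, and ordering rare signals on a hierarchy of scales. Several layered networks have been studied individually. They include the guinea-pig networks of Sgroi (2002), the shield of Eyster and Rabin (2014), and the network of Dasaratha and He (2019) in which each generation observes all of the previous one, with a final observer added.

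Two tools come from other fields. The circular arc in the proof of Theorem~\ref{thm:one}, along which the Bhattacharyya coefficient is constant, is familiar from the discrimination of two pure quantum states (Wootters, 1981; Ac\'in et al., 2005). The generating function in the proof of Proposition~\ref{prop:cycles} is a form of the bivariate Ising polynomial (Andr\'en and Markstr\"om, 2009), which we evaluate by the classical transfer-matrix method. All proofs below are self-contained.

\section{Illustrative Example}

Consider four agents with a common prior and a common information structure, and let agent $4$ observe everyone. Write $i\to j$ when $j$ observes $i$.

\begin{example}
There are eight patterns of links among agents $1,2,3$. The three patterns with exactly one link differ only in the names of agents. They always give agent $4$ the same payoff, so none is uniquely optimal. The other five are the star (no links), the shield ($1\to2$, $1\to3$), the network with two guinea pigs ($1\to3$, $2\to3$), the line ($1\to2\to3$), and the complete network. Theorem~\ref{thm:iid} shows that each of the five is uniquely optimal for some common information structure. \qed
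\end{example}

\begin{example}\label{ex:bench}
Let the prior be $1/2$. A signal $h$ has probability $1/2$ in the high state and $1/100$ in the low state, and otherwise the signal is $l$. One $h$ outweighs three $l$'s, because $50\,(50/99)^3>1$. In all eight networks, agent $4$ takes the high action exactly when somebody receives $h$, so all eight tie.

Now split off from $h$ a very rare signal $w$ with likelihood ratio $3/2$. An agent without neighbors takes the high action after $w$. An agent who sees only low actions from her neighbors does not, since her threshold is about $99/50$ or higher. A high action caused by $w$ misleads agent $4$, because $(3/2)(50/99)^3<1$. Her payoff is therefore decreasing in the number of agents without neighbors. The shield, the line and the complete network now tie for first place. \qed
\end{example}

The proof of Theorem~\ref{thm:iid} starts from a tie of this kind and adds rare signals until only the desired network remains.

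\section{Model}

There are $N\geq3$ agents, and we write $n=N-1$. The state is $\theta\in\{L,H\}$, and agent $i$ has prior $\mu_i\in(0,1)$ on $H$. Agents choose actions $a_i\in\{0,1\}$ in the order of their indices. The payoff is one for action $1$ in state $H$ and for action $0$ in state $L$, and zero otherwise.

A \emph{network} $\cN=(\cN_i)_{i=1}^N$ lists the sets $\cN_i\subseteq\{1,\dots,i-1\}$ of agents whose actions $i$ observes. Agent $i$ also receives a signal from an \emph{information structure} $\Pi_i=(S_i,\pi_i)$. Signals are independent given the state. The network and the \emph{environment} $(\mu_i,\Pi_i)_{i=1}^N$ are common knowledge. Agents maximize expected payoffs and choose $0$ when indifferent, so equilibrium play is unique. The environment is \emph{homogeneous} if all agents have the same prior and the same information structure.

Let $\PP_\theta$ denote probability in state $\theta$, and let $LR(s)=\pi_i(s\mid H)/\pi_i(s\mid L)$. After an observation with likelihood ratio $\Lambda$, agent $i$ chooses $1$ if and only if $LR(s)$ exceeds her \emph{threshold} $(1-\mu_i)/(\mu_i\Lambda)$. With finitely many signals, the expected payoff of agent $N$ is
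\begin{equation}\label{eq:V}
V_N(\cN)=1-\mu_N+\sum_{o}\sum_{s\in S_N}\Bigl(\mu_N\PP_H(o)\pi_N(s\mid H)-(1-\mu_N)\PP_L(o)\pi_N(s\mid L)\Bigr)_+,
\end{equation}
where $o$ ranges over her observations.

Let $\cF$ be the set of networks with $\cN_N=\{1,\dots,n\}$. We write $\An(j)$ for the set of \emph{ancestors} of $j$, the agents from whom a directed path leads to $j$.

\begin{definition}
An environment \emph{rationalizes} $\hN$ if $V_N(\hN)>V_N(\cN)$ for every $\cN\neq\hN$.
\end{definition}

Enlarging $\cN_N$ cannot lower $V_N$. Hence only networks in $\cF$ can be rationalized.

\section{Main Analysis}

\subsection{One Source of Heterogeneity}

\begin{theorem}\label{thm:one}
Let $v:\cF\to\mathbb R$ be any function. There are an environment with finite signal sets and constants $A\in\mathbb R$ and $B>0$ such that
\[
V_N(\cN)=A+B\,v(\cN)\qquad\text{for all }\cN\in\cF,
\]
and every network outside $\cF$ is strictly worse than every network in $\cF$. The environment can be chosen to satisfy either one of the following restrictions:
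\begin{enumerate}[(i)]
\item all agents have the same, arbitrarily prescribed, prior;
\item all agents have the same information structure.
\end{enumerate}
\end{theorem}

Taking $v$ to be the indicator of a network gives Theorem~1 of NSSS under either restriction. More generally, every ranking of $\cF$ occurs, with any prescribed ties.

The proof first makes all networks in $\cF$ equally informative according to one strictly convex criterion. We choose the signals so that each action has the same Bhattacharyya coefficient whatever the agent has observed. There is enough freedom left to give different observations different likelihood ratios. A small perturbation of the criterion then produces $v$, and agent $N$'s signal implements the perturbed criterion.

\subsection{Identical Agents}

\begin{definition}
A network $\cN\in\cF$ is \emph{layered} if $\{1,\dots,n\}$ can be divided into consecutive nonempty intervals $G_1,\dots,G_r$ such that all agents in $G_k$ have the same neighborhood $M_k$, where $M_k$ is a union of earlier layers and contains $G_{k-1}$ if $k\geq2$.
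\end{definition}

\begin{theorem}\label{thm:iid}
Fix any common prior $\mu\in(0,1)$. A network is rationalized by some homogeneous environment with prior $\mu$ if and only if it is layered. The common information structure can be chosen finite, with every signal having positive probability in both states.
\end{theorem}

The star has one layer. The networks with $n$ layers are those containing the path $1\to2\to\dots\to n$, and the remaining links among the predecessors are then arbitrary. In total there are $\sum_{r=1}^{n}\binom{n-1}{r-1}2^{(r-1)(r-2)/2}$ layered networks.

Necessity follows by exchanging the names of two consecutive agents who are not linked. For sufficiency, we add three kinds of rare signals to a benchmark like that of Example~\ref{ex:bench}.

First, an agent who sees only zeros has a threshold that approximately counts her ancestors. We place \emph{weak signals} on both sides of the intended threshold of each layer, with larger probabilities for later layers. Together with one signal that matters only to agent $N$, they force an optimal network to have the intended layers.

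Second, a very strong signal for $L$ occasionally ends a run of ones. The threshold after seeing only zeros then depends on exactly which agents are observed. The weak signals can be placed so close to the intended thresholds that they also determine the neighborhoods in all layers but the last.

Third, \emph{reversal signals} determine the neighborhoods in the last layer. An agent in that layer who ends a run of ones is followed by agent $N$. This helps $N$ if the agent's signal was well beyond her threshold. It hurts $N$ if the agent was almost indifferent, because $N$ has further evidence for $H$. Having effects of both signs lets us penalize exactly the observations that cannot arise in the intended network.

\subsection{Relabeling}

Call two networks \emph{isomorphic} if one is obtained from the other by renaming agents $1,\dots,n$. The obstruction in Theorem~\ref{thm:iid} is a tie between isomorphic networks. The next result shows that it is not the only obstruction.

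Let $N\geq13$. Suppose that agent $N$ observes everyone, each of agents $7,\dots,12$ observes two of agents $1,\dots,6$, and the other agents observe nobody. Define three such networks by listing the six observed pairs:
\begin{align*}
\cN^{6}&:\quad \{1,2\},\{2,3\},\{3,4\},\{4,5\},\{5,6\},\{6,1\};\\
\cN^{4,2}&:\quad \{1,2\},\{2,3\},\{3,4\},\{4,1\},\{5,6\},\{5,6\};\\
\cN^{2,2,2}&:\quad \{1,2\},\{1,2\},\{3,4\},\{3,4\},\{5,6\},\{5,6\}.
\end{align*}
The pairs form cycles of the indicated lengths, so no two of the networks are isomorphic.

\begin{proposition}\label{prop:cycles}
In every homogeneous environment,
\[
V_N(\cN^{4,2})=\tfrac23V_N(\cN^{6})+\tfrac13V_N(\cN^{2,2,2}).
\]
Hence no homogeneous environment makes $\cN^{4,2}$ strictly better than all networks that are not isomorphic to it.
\end{proposition}

\section{Conclusion}

If agents may differ in priors or in information, theory places no restriction on the ranking of networks in which the last agent observes everyone. If they differ in neither, the networks that can be uniquely optimal are exactly the layered ones.

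Some questions remain. Proposition~\ref{prop:cycles} shows that some networks in $\cF$ cannot be uniquely optimal even up to isomorphism, but we do not characterize those that can. We also do not treat the weighted welfare criterion of NSSS. Finally, our constructions produce very small payoff differences, and we do not know how large the advantage of a given network can be.

\appendix

\section{Proof of Theorem \ref{thm:one}}

For $\omega\in[0,\pi/2]$, let
\[
P(\omega)=\Bigl(\frac{1-\cos\omega}{2},\ \frac{1+\sin\omega}{2}\Bigr)=\Bigl(\sin^2\frac\omega2,\ \sin^2\bigl(\frac\omega2+\frac\pi4\bigr)\Bigr).
\]
We read the coordinates as the probabilities of action $1$ in states $L$ and $H$. Every point $(x,y)=P(\omega)$ satisfies
\begin{equation}\label{eq:arc}
\sqrt{xy}+\sqrt{(1-x)(1-y)}=\cos(\pi/4)=2^{-1/2}.
\end{equation}
The \emph{angle} of a threshold $T>0$ is $\operatorname{arccot}T\in(0,\pi/2)$.

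\begin{lemma}\label{lem:polygon}
Let $T_1>\dots>T_m>0$ have angles $\phi_1<\dots<\phi_m$, and set $\phi_0=0$ and $\phi_{m+1}=\pi/2$. Suppose that $|\omega_k-\phi_k|<\frac12\min\{\phi_k-\phi_{k-1},\phi_{k+1}-\phi_k\}$ for each $k$. Take one signal for each edge of the path
\[
(0,0),\ P(0),\ P(\omega_1),\ \dots,\ P(\omega_m),\ (1,1),
\]
with probabilities in $L$ and $H$ equal to the coordinate increments. Then an agent with threshold $T_k$ chooses $1$ with probabilities $P(\omega_k)$.
\end{lemma}

\begin{proof}
The likelihood ratio of a signal is the slope of its edge. The chord from $P(\omega)$ to $P(\omega')$ has slope $\cot((\omega+\omega')/2)$. With $\omega_0=0$ and $\omega_{m+1}=\pi/2$, the hypothesis gives
\[
(\omega_{k-1}+\omega_k)/2<\phi_k<(\omega_k+\omega_{k+1})/2 .
\]
The first edge is vertical, and the last is flatter than the chord from $P(\omega_m)$ to $P(\pi/2)$. Thus the edges before $P(\omega_k)$ have slope above $T_k$, and the others have slope below $T_k$.
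\end{proof}

Let $\cO_i$ be the set of triples consisting of a set $M\subseteq\{1,\dots,i\}$, the neighborhoods of all members and ancestors of $M$ in some network, and a vector in $\{0,1\}^M$. These are the observations that agent $i+1$ can make in the various networks. The set $\cO_0$ contains only the empty observation. Write $\Lambda(o)$ for the likelihood ratio of $o$.

\begin{lemma}\label{lem:separate}
Under either restriction in Theorem~\ref{thm:one}, agents $1,\dots,n$ can be given information structures of the form in Lemma~\ref{lem:polygon} with two properties. After every observation in every network, each of them chooses $1$ with probabilities $P(\omega)$ for some $\omega\in(0,\pi/2)$. Moreover, $\Lambda$ is injective on $\cO_n$.
\end{lemma}

\begin{proof}
We assign action probabilities to agents $i=1,\dots,n$ in turn. Suppose that $\Lambda$ is injective on $\cO_{i-1}$. Then agent $i$'s thresholds have distinct angles $\phi_o$, $o\in\cO_{i-1}$. Under (ii), choose $\mu_i$ so small that these angles are less than half of every angle of an earlier agent.

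We will assign $P(\omega_o)$ to observation $o$. Require $|\omega_o-\phi_o|$ to be less than a quarter of the distance from $\phi_o$ to the nearest of $0$, $\pi/2$, and agent $i$'s other angles. Under (ii), include the angles of earlier agents in this list. These requirements define a nonempty open box. Lemma~\ref{lem:polygon} implements any such assignments: under (i) it is applied to each agent separately, and under (ii) it is applied once, at the end, to the thresholds of all $n$ agents.

It remains to find a point of the box at which $\Lambda$ is injective on $\cO_i$. Each $\Lambda(o')$, $o'\in\cO_i$, is real analytic in $(\omega_o)_o$ on the connected set $(0,\pi/2)^{\cO_{i-1}}$. The zero set of a nonzero analytic function is nowhere dense. It therefore suffices to show that $\Lambda(o')$ and $\Lambda(o'')$ are different functions when $o'\neq o''$.

Suppose that they are the same function. Set all $\omega_o$ equal to one number $\omega$, so that $a_i$ is conditionally independent of earlier actions. Then $\Lambda(o')$ is the likelihood ratio of the observation obtained by deleting agent $i$, multiplied by
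\[
1,\qquad \frac{1-\sin\omega}{1+\cos\omega},\qquad\text{or}\qquad\frac{1+\sin\omega}{1-\cos\omega},
\]
according as $a_i$ is unobserved, $0$, or $1$. No two of these functions are proportional. By the induction hypothesis, $o'$ and $o''$ agree after agent $i$ is deleted, and both record the same action of $i$. They must therefore differ in the neighborhood of $i$ or of one of her ancestors. The sets of observations available to $i$ under $o'$ and $o''$ are then disjoint. So $\Lambda(o')$ and $\Lambda(o'')$ are nonconstant functions of disjoint sets of variables, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Use Lemma~\ref{lem:separate}, and let $\Lambda_\cN$ be the random likelihood ratio of agent $N$'s observation in $\cN$. For $\cN\in\cF$, summing over $a_n,a_{n-1},\dots,a_1$ and using \eqref{eq:arc} gives
\[
\mathbb E_L\sqrt{\Lambda_\cN}=\sum_{a\in\{0,1\}^n}\sqrt{\PP_H(a)\PP_L(a)}=2^{-n/2}.
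\]
For $\cN\notin\cF$, $\Lambda_\cN$ is a conditional expectation of the likelihood ratio of the full history. Full histories have positive probabilities and distinct likelihood ratios, so Jensen's inequality gives $\mathbb E_L\sqrt{\Lambda_\cN}>2^{-n/2}$.

Let $\Lambda_1<\dots<\Lambda_m$ be the values of $\Lambda$ on $\cO_n$. Define $g$ on these values as follows. At the likelihood ratio of the full history $(0,\dots,0)$ in $\cN\in\cF$, let $g=v(\cN)/\PP_L(0,\dots,0)$, with the probability computed in $\cN$. Let $g=0$ elsewhere. By injectivity, $\mathbb E_Lg(\Lambda_\cN)$ equals $v(\cN)$ on $\cF$ and zero outside $\cF$.

Put $f(\Lambda)=-\sqrt\Lambda+\varepsilon g(\Lambda)$. For small $\varepsilon>0$, the value $\mathbb E_Lf(\Lambda_\cN)$ is strictly lower outside $\cF$ than anywhere in $\cF$. Also, the successive slopes of $f$ strictly increase. Hence, on $\{\Lambda_1,\dots,\Lambda_m\}$, $f$ is an affine function plus $\sum_{k=2}^{m-1}b_k(\Lambda-\Lambda_k)_+$ with all $b_k>0$.

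For small $\xi>0$, give agent $N$ test signals $t_k$ with
\[
\pi_N(t_k\mid H)=\xi b_k/\mu_N,\qquad \pi_N(t_k\mid L)=\xi b_k\Lambda_k/(1-\mu_N).
\]
Under (i), put the remaining probability on two signals that reveal the state.

Under (ii), start from the common structure of Lemma~\ref{lem:separate}. Choose $\mu_N$ so small that all thresholds of agent $N$ exceed the slope of its second edge. Take the $H$-probability of the test signals from the first edge and their $L$-probability from the second edge. For small $\xi$, the second signal's likelihood ratio stays below all of $N$'s thresholds. The first two signals and the test signals induce action $1$ for every predecessor after every observation. So the predecessors behave as before under the modified common structure.

In both cases, agent $N$'s action after any other signal does not depend on her observation. Since $\mathbb E_L\Lambda_\cN=1$, formula \eqref{eq:V} gives $V_N(\cN)=\text{constant}+\xi\,\mathbb E_Lf(\Lambda_\cN)$. This proves the theorem with $B=\xi\varepsilon$.
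\end{proof}

\section{Proof of Theorem \ref{thm:iid}}

Fix $\mu$, and let $\rho=\mu/(1-\mu)$. Subsections B.1--B.4 prepare the proof of sufficiency. They concern a fixed layered network $\hN$ with layers $G_k$ and neighborhoods $M_k$, and competitors in $\cF$. Write
\[
m_k=|G_k|,\qquad n_k=m_1+\dots+m_k,\qquad G_{<k}=G_1\cup\dots\cup G_{k-1},
\]
with $n_0=0$ and $G_0=\emptyset$. A set $M$ is \emph{admissible} for layer $k$ if $G_{k-1}\subseteq M\subseteq G_{<k}$. A \emph{sink} is an agent $j\leq n$ whom only $N$ observes. A \emph{zero} observation is one that contains no $1$; this includes the empty observation.

\subsection{Construction}

Choose $0<q<p<1$, algebraically independent over $\mathbb Q$, such that $\beta=(1-p)/(1-q)$ and $U=p/q$ satisfy
\begin{equation}\label{eq:base}
\rho\beta<1<\rho U\beta^n .
\end{equation}
This is possible because every pair $0<\beta<1<U$ arises from some $(p,q)$, and the conditions are open. Choose $\sigma$ with
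\begin{equation}\label{eq:sigma}
\rho\sigma U\beta^{n-1}<1<\rho\sigma U\beta^{n-2}.
\end{equation}
Then $\sigma<\beta$.

In \emph{benchmark play}, each agent receives $h$ with probability $p$ in $H$ and $q$ in $L$, and otherwise receives $l$. She chooses $1$ if and only if she receives $h$ or observes a $1$. In a given network, an observation or history is \emph{regular} if it has positive probability in benchmark play. We use two facts about benchmark play.
\begin{itemize}
\item[(F1)] A regular nonzero observation of an agent $j\leq n$ has likelihood ratio at least $U\beta^{n-2}$. Indeed, it depends on at most $n-1$ signals, one of which is $h$.
\item[(F2)] A regular history of all $n$ predecessors has likelihood ratio $\beta^n$ if it contains no $1$, $U\beta^{n-1}$ if it contains exactly one, and at least $U\beta^{n-2}$ otherwise.
\end{itemize}

Let $K=2r-2$. For small $t>0$, choose
\[
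\varepsilon_c\in(t^{K+1-c},2t^{K+1-c})\quad(0\leq c\leq K),\qquad \delta\in(t^{K+2},2t^{K+2}),
\]
so that $p,q,\varepsilon_0,\dots,\varepsilon_K,\delta$ are algebraically independent. Thus $\delta\ll\varepsilon_0\ll\dots\ll\varepsilon_K\ll1$. The common information structure is
\[
\begin{array}{l|cc}
\text{signal}&\text{probability in }L&\text{probability in }H\\\hline
h& q-\sum_{c=1}^K\varepsilon_c& p-\sum_{c=1}^Kx_c\varepsilon_c\\
\text{weak signals }w_c,\ 1\leq c\leq K&\varepsilon_c&x_c\varepsilon_c\\
l^\circ&\varepsilon_0&\sigma\varepsilon_0\\
l^*&\delta&\zeta^2\\
\text{reversal signals }z&\zeta\nu_z&\zeta\lambda_z\nu_z\\
l&\text{remainder}&\text{remainder}
\end{array}
\]
The signals $h,w_c,l^\circ,l$ are called \emph{ordinary}. We fix $t$ small first, then the $x_c$ and the reversal signals, and finally $\zeta>0$ small.

The reversal signals are specified in Subsection B.4. Until then we use only that the non-ordinary signals have likelihood ratios below $\beta$ and total probability at most $2\delta$ in each state. Unless $\zeta$ appears in them, the symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to0$ and are uniform over all such choices.

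For $0\leq c\leq K$, put
\[
\alpha_c^L=1-q+\sum_{i=1}^c\varepsilon_i,\qquad \alpha_c^H=1-p+\sum_{i=1}^cx_i\varepsilon_i,\qquad \gamma_c=\alpha_c^L/\alpha_c^H .
\]
Let $\hat c(j)=2k-2$ for $j\in G_k$, and let $q_k=1-\alpha^L_{2k-2}$.

\emph{Reference play} is the following process on $\hN$, which will describe state $L$. An agent in $G_k$ chooses $1$ with probability $q_k$ after the zero observation, with probability $1-\delta$ after a regular nonzero observation, and with probability zero after an irregular observation. Let $Q(M)$ be the probability that all agents in $M$ choose $0$ in reference play. It does not depend on the $x_c$.

\begin{lemma}\label{lem:Q}
If $M\neq M_k$ is admissible for layer $k$, then $Q(M)\neq Q(M_k)$.
\end{lemma}

\begin{proof}
The difference is an integer polynomial in $q_1,\dots,q_r,\delta$, and these numbers are algebraically independent. It suffices to show that the polynomial is nonzero.

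Let $G_b$ be the last layer on which $M$ and $M_k$ differ. Since $M_k$ contains all or none of $G_b$, the restrictions of $M$ and $M_k$ to $G_b\cup\dots\cup G_r$ are strictly nested. Let $i\in G_b$ belong to only one of them. Evaluate the polynomial at $q_b=\delta=1/2$, with all other $q_{b'}$ equal to zero. All agents before $G_b$ then choose $0$, so the two events are nested. They differ on the history in which only $i$ chooses $1$. This history has positive probability, because every agent chooses $0$ with positive probability after every observation.
\end{proof}

Choose $\eta\in(0,\delta)$ with $2\rho\eta<|Q(M)-Q(M_k)|$ for all pairs in Lemma~\ref{lem:Q}. Define
\[
\tau_k=\frac{Q(M_k)}{\rho\prod_{i\in G_{<k}}\alpha^H_{\hat c(i)}},\qquad
x_{2k-2}=\tau_k-\eta\ \ (2\leq k\leq r),\qquad x_{2k-1}=\tau_k+\eta\ \ (1\leq k<r).
\]
This is a valid recursion, since $\tau_k$ involves only those $x_c$ with $c\leq2k-4$. In reference play, a $1$ in any layer is followed by ones in all later layers with probability $1-O(\delta)$. Hence
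\begin{equation}\label{eq:tau}
\tau_k=\rho^{-1}\prod_{i\in G_{<k}}\gamma_{\hat c(i)}+O(\delta)=\rho^{-1}\beta^{-n_{k-1}}+o(1).
\end{equation}
For small $t$, it follows that $x_1<\dots<x_K$ and $\rho^{-1}-o(1)\leq x_c\leq\rho^{-1}\beta^{-(n-1)}+o(1)$. Since $\rho^{-1}>\beta$,
\begin{equation}\label{eq:gamma}
\gamma_{c-1}-\gamma_c=\varepsilon_c\,\frac{x_c\alpha^L_{c-1}-\alpha^H_{c-1}}{\alpha^H_{c-1}\alpha^H_c}
\end{equation}
lies between two positive constant multiples of $\varepsilon_c$.

\subsection{Equilibrium Behavior}

Fix $\cN\in\cF$. Let $T_j$ be the threshold of agent $j\leq n$ after her zero observation. Her \emph{level} $c(j)$ is the number of indices $c$ with $x_c\leq T_j$. In \emph{simplified play}, agent $j$ chooses $1$ if and only if she observes a $1$, receives $h$, or receives $w_c$ with $c>c(j)$. After the zero observation she thus chooses $0$ with probability $\alpha^\theta_{c(j)}$.

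\begin{lemma}\label{lem:behavior}
For small $t$, the following hold in every $\cN\in\cF$.
\begin{enumerate}[(i)]
\item For $j\leq n$,
\begin{equation}\label{eq:T}
T_j=\rho^{-1}\prod_{i\in\An(j)}\gamma_{c(i)}+O(\delta)=\rho^{-1}\beta^{-|\An(j)|}+o(1).
\end{equation}
After her zero observation, agent $j$ acts as in simplified play.
\item After a regular nonzero observation and an ordinary signal, agent $j\leq n$ chooses $1$.
\item Suppose that agent $N$ has an ordinary signal and sees a regular history. If the history contains no $1$, she chooses $1$ exactly after $h$. If it contains one $1$, she chooses $0$ exactly after $l^\circ$. Otherwise she chooses $1$. All these preferences are strict.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) and (ii) hold for the agents before $j$. Their actions then coincide with simplified play unless one of them has a non-ordinary signal, which has probability $O(\delta)$. The law of simplified play is within $o(1)$ of benchmark play.

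In simplified play, $j$ sees only zeros exactly when all her ancestors choose $0$. This has probability $\prod_{i\in\An(j)}\alpha^\theta_{c(i)}$, which gives \eqref{eq:T}. By \eqref{eq:base}, $T_j$ is below $LR(h)=U+o(1)$. It is above the likelihood ratios of $l,l^\circ,l^*$ and the reversal signals, which are at most $\beta+o(1)$. This proves (i).

Every ordinary signal has likelihood ratio at least $\sigma$, so (ii) follows from (F1) and \eqref{eq:sigma}. Part (iii) follows in the same way from (F2), \eqref{eq:base}, \eqref{eq:sigma} and the bounds on $x_c$.
\end{proof}

\begin{lemma}\label{lem:limit}
Fix a small $t$. Suppose that $\cN\in\cF$ agrees with $\hN$ on $G_{<k}$ and that all agents in $G_k$ have admissible neighborhoods. As $\zeta\to0$:
\begin{enumerate}[(i)]
\item the law of the actions in $G_{<k}$ converges to reference play in state $L$, and to simplified play with levels $\hat c$ in state $H$;
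\item for $j\in G_k$ and small $\zeta$, $\cN_j=M_k$ implies $c(j)=2k-2$, and the converse holds if $k<r$;
\item every history of $G_1\cup\dots\cup G_k$ that has positive probability has $L$-probability bounded away from zero.
\end{enumerate}
In particular, the levels in $\hN$ are $\hat c$ for small $\zeta$.
\end{lemma}

\begin{proof}
We use induction on $k$. Part (i) is trivial for $k=1$. Assume (i) for layer $k$, and (iii) for the earlier layers. For $j\in G_k$,
\[
T_j\longrightarrow \frac{Q(\cN_j)}{\rho\prod_{i\in G_{<k}}\alpha^H_{\hat c(i)}} .
\]
The limit is $\tau_k$ if $\cN_j=M_k$. Otherwise it differs from $\tau_k$ by more than $2\eta$. This gives (ii).

An irregular observation requires a non-ordinary signal, so its $H$-probability is $O(\zeta)$. If it occurs at all, its $L$-probability is bounded away from zero. All signals have bounded likelihood ratios, so $j$ then chooses $0$ after every signal. After a regular nonzero observation, she chooses $0$ with $l^*$, because $LR(l^*)\to0$, and she chooses $1$ with ordinary signals. Reversal signals have probability $O(\zeta)$. Together with Lemma~\ref{lem:behavior}(i), this shows that each action she takes with positive probability has conditional $L$-probability bounded away from zero, which gives (iii). When $\cN$ agrees with $\hN$ on $G_k$, it also gives (i) for layer $k+1$.
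\end{proof}

\subsection{The Layers and the Earlier Neighborhoods}

\begin{lemma}\label{lem:pin}
Let $t$ and then $\zeta$ be small. If $\cN\in\cF$ and $V_N(\cN)\geq V_N(\hN)$, then $\cN$ agrees with $\hN$ on $G_{<r}$, and every agent in $G_r$ has an admissible neighborhood and level $K$.
\end{lemma}

\begin{proof}
\textbf{Step 1: payoffs.} A regular history has exactly one $1$ if and only if that action is taken by a sink and everyone else chooses $0$. Let $u(\cN)$ be the number of sinks. Lemma~\ref{lem:behavior} gives
\begin{equation}\label{eq:payoff}
V_N(\cN)=W(c)+\varepsilon_0\bigl(\kappa+o(1)\bigr)u(\cN)+O(\delta),
\end{equation}
where
\[
W(c)=\mu\Bigl(1-\alpha_K^H\prod_{j\leq n}\alpha^H_{c(j)}\Bigr)+(1-\mu)\,\alpha_K^L\prod_{j\leq n}\alpha^L_{c(j)},
\]
and $\kappa=(1-\mu)q(1-q)^{n-1}(1-\rho\sigma U\beta^{n-1})>0$. Here $W$ is the payoff, in simplified play, from choosing $1$ after $h$ or after any observed $1$. The second term is the gain from switching to $0$ after $l^\circ$ and a single $1$.

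Raising one agent's level from $c-1$ to $c$ changes $W$ by
\[
\varepsilon_c(1-\mu)(1-q)^n\bigl(1-\rho x_c\beta^n+o(1)\bigr).
\]
Since $\rho x_c\beta^n\leq\beta+o(1)$, this change is positive and of exact order $\varepsilon_c$.

Let $D_c$ be the number of agents with level at least $c$ in $\cN$. The corresponding numbers in $\hN$ are $\widehat D_{2k-1}=\widehat D_{2k}=n-n_k$. We claim that, for $c\geq1$,
\begin{equation}\label{eq:lex}
D_{c'}=\widehat D_{c'}\text{ for all }c'>c\quad\Longrightarrow\quad D_c\geq\widehat D_c .
\end{equation}
The function $W$ is symmetric, so we may sort both lists of levels. If \eqref{eq:lex} fails, we pass from the list of $\hN$ to that of $\cN$ by at least one step from $c$ down to $c-1$ and a bounded number of steps between lower levels. The loss is of order $\varepsilon_c$, while all other terms in \eqref{eq:payoff} change by $o(\varepsilon_c)$. This contradicts $V_N(\cN)\geq V_N(\hN)$.

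\textbf{Step 2: levels.} We show, for $k=r-1,\dots,1$, that every $j>n_k$ has level at least $2k$ and every $j\leq n_k$ has level at most $2k-2$. Suppose that this holds for all larger $k$, so that $D_c=\widehat D_c$ for $c>2k$.

An agent $j\leq n_k$ has fewer than $n_k$ ancestors. By \eqref{eq:tau} and \eqref{eq:T}, $T_j<x_{2k}$, so her level is at most $2k-1$. By \eqref{eq:lex}, all agents $j>n_k$ must then have level at least $2k$.

In particular, agent $n_k+1$ has threshold at least $\tau_{k+1}-\eta$. So her ancestors are all of $1,\dots,n_k$. Using \eqref{eq:tau}, \eqref{eq:T} and $\eta<\delta$, we obtain
\[
\prod_{i\leq n_k}\gamma_{c(i)}\ \geq\ \prod_{i\leq n_k}\gamma_{\hat c(i)}-O(\delta)\ \geq\ \gamma_0^{n_k}-o(\varepsilon_{2k-1}).
\]
The last inequality uses \eqref{eq:gamma} and $\hat c(i)\leq2k-2$. If some $i\leq n_k$ had level $2k-1$, then \eqref{eq:gamma} would put the left side below $\gamma_0^{n_k}$ by a positive constant multiple of $\varepsilon_{2k-1}$. This is impossible, so the induction is complete. Hence $c=\hat c$.

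\textbf{Step 3: layers.} By \eqref{eq:tau} and \eqref{eq:T}, an agent in $G_k$ with $k<r$ has exactly $n_{k-1}$ ancestors. She cannot have an ancestor in $G_k$, since she would then have more. So her set of ancestors is $G_{<k}$.

All of $G_{<r}$ are ancestors of agent $n_{r-1}+1$, so every sink lies in $G_r$. Since $W(c)=W(\hat c)$ and $u(\hN)=m_r$, formula \eqref{eq:payoff} forces $u(\cN)=m_r$. Thus there are no links within $G_r$. Each agent in $G_r$ has at least $n_{r-1}$ ancestors, so her set of ancestors is $G_{<r}$.

There are now no links within any layer, so a path from $G_{k-1}$ to $G_k$ must be a single link. All neighborhoods are therefore admissible.

\textbf{Step 4: neighborhoods.} Apply Lemma~\ref{lem:limit}(ii) successively to $k=1,\dots,r-1$. It gives $\cN_j=M_k$ for every $j\in G_k$.
\end{proof}

\subsection{The Last Layer}

If $r\leq2$, then $M_r$ is the only admissible set for layer $r$, and we use no reversal signals. Assume that $r\geq3$. In $\hN$, a regular nonzero history of $G_{<r}$ has only zeros before some layer, at least one $1$ in that layer, and only ones afterward.

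Let $M$ be admissible for layer $r$, and let $o$ be a regular nonzero observation of $M$. Let $R(o)$ be the set of regular histories of $G_{<r}$ that agree with $o$. Let $G_k$ be the first layer in which $o$ shows a $1$, and let $e\geq1$ be the number of ones it shows there. Define $d$ as follows.
\begin{itemize}
\item If $o$ shows no zero, set $d=0$.
\item Otherwise, let $G_b$ be the last layer in which $o$ shows a zero, so that $b\leq k$. Let $d$ be $n_{b-1}$ plus the number of zeros it shows in $G_b$.
\end{itemize}
Put $f=\max\{n_{k-1}-d,0\}$, and call $g=(d,f,e)$ the \emph{cell} of $o$.

After permuting agents within layers, $R(o)$ is the set of regular histories in which agents $1,\dots,d$ choose $0$ and agents $d+f+1,\dots,d+f+e$ choose $1$. Let $P_g^L$ be the probability of $R(o)$ in reference play, and $P_g^H$ its probability in simplified play in state $H$ with levels $\hat c$. Both processes are invariant under these permutations, so the two numbers depend only on $g$. They do not depend on $\zeta$ or on the reversal signals. Define
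\[
y_g=\frac{\rho P_g^H}{(1-\delta)^{m_r}P_g^L}.
\]
Call a cell \emph{native} if it is the cell of an observation of $M_r$.

\begin{lemma}\label{lem:cells}
As $t\to0$, the numbers $y_g$ converge to distinct finite limits, each at least $\rho U\beta^{n-2}$. Every admissible $M\neq M_r$ has an observation whose cell is not native.
\end{lemma}

\begin{proof}
In benchmark play, $R(o)$ requires the first $d$ signals to be $l$. It also requires that one of the next $f$ signals is $h$, or else that the following $e$ signals are all $h$. If $l$ has probability $x$, the probability of this event is
\[
E_g(x)=x^d\bigl(1-x^f+x^f(1-x)^e\bigr)=x^d-e\,x^{d+f+1}+\text{higher powers}.
\]
Thus $y_g\to\rho E_g(1-p)/E_g(1-q)$. Polynomials of distinct cells are not proportional. Since $p$ and $q$ are algebraically independent, the limits are distinct. The lower bound is (F1).

For the second claim, call $n_0,n_1,\dots,n_r$ the boundaries. In every native cell, $d+f+e$ is a boundary. Suppose that $M$ meets some $G_k$ in a nonempty proper subset. The observation with zeros before $G_k$ and ones from $G_k$ onward has $d+f+e=n_{k-1}+|M\cap G_k|$, which is not a boundary.

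Suppose instead that $M$ is a union of layers, and let $I(M)=\{0\}\cup\{k\geq1:G_k\subseteq M\}$. Among the cells of $M$ in which $d$ is a boundary, the pairs $(d,d+f+e)$ are exactly the pairs $(n_b,n_k)$ with $b<k$ consecutive in $I(M)$. The sets $I(M)$ and $I(M_r)$ are different, and both begin at $0$ and end at $r-1$. So some consecutive pair of $I(M)$ is not consecutive in $I(M_r)$. The corresponding cell is not native.
\end{proof}

For each cell $g$, introduce two reversal signals $z_g^+$ and $z_g^-$ with likelihood ratios
\[
\lambda_g^\pm=\frac{1}{(1\pm\delta/2)\,y_g}
\]
and weights $\nu_g^\pm>0$. By Lemma~\ref{lem:cells} and \eqref{eq:base}, these ratios are below $\beta$ for small $t$. Put
\[
F_g=\sum_{g':\,y_{g'}\geq y_g}\ \sum_{\pm}\nu_{g'}^\pm\bigl(1-\lambda_{g'}^\pm y_g\bigr).
\]
In $F_g$, the coefficient of $\nu_g^+$ is positive and that of $\nu_g^-$ is negative. Proceeding in decreasing order of $y_g$, we can therefore choose the weights so that
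\begin{equation}\label{eq:F}
F_g=0\ \text{ if $g$ is native},\qquad F_g=-1\ \text{ otherwise}.
\end{equation}
The weights may be large, but $\zeta$ is chosen after them. This completes the information structure.

\begin{lemma}\label{lem:last}
Let $t$ and then $\zeta$ be small. If $\cN\neq\hN$ satisfies the conclusion of Lemma~\ref{lem:pin}, then $V_N(\cN)<V_N(\hN)$.
\end{lemma}

\begin{proof}
Consider an agent in $G_r$ with a regular nonzero observation $o$ in cell $g$. By Lemma~\ref{lem:limit}(i), as $\zeta\to0$ we have $\PP_H(o)\to P_g^H$. The limit of $\PP_L(o)$ is at least $P_g^L$ and exceeds it by $O(\delta)$, the excess coming from irregular histories. Her limiting posterior odds after $o$ therefore lie in
\[
\bigl[(1-O(\delta))y_g,\ (1-\delta)y_g\bigr].
\]
By Lemma~\ref{lem:cells}, she chooses $0$ after $z_{g'}^\pm$ if and only if $y_{g'}\geq y_g$. Let $Z(o)$ be this set of reversal signals. Her probabilities of choosing $1$ after $o$ are
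\begin{equation}\label{eq:follow}
1-\delta-\zeta\sum_{z\in Z(o)}\nu_z\ \text{ in }L,\qquad 1-\zeta^2-\zeta\sum_{z\in Z(o)}\lambda_z\nu_z\ \text{ in }H.
\end{equation}

We now compare the terms of \eqref{eq:V} in $\cN$ and $\hN$. The actions in $G_{<r}$ have the same law in both networks. Irregular histories contribute nothing: their $H$-probability is $O(\zeta)$, and Lemma~\ref{lem:limit}(iii) applies. Histories with no $1$ in $G_{<r}$ have the same probabilities in both networks, because all agents in $G_r$ have level $K$.

The remaining histories consist of a regular nonzero history $a$ of $G_{<r}$ followed by ones throughout $G_r$. Their probabilities are $\PP_\theta(a)$ times a product of $m_r$ factors of the form \eqref{eq:follow}. These differ between the networks by $O(\zeta)$. Hence the terms in which agent $N$ receives a reversal signal differ by $O(\zeta^2)$. After $l^*$ she chooses $0$. After an ordinary signal she chooses $1$, by Lemma~\ref{lem:behavior}(iii). Ordinary signals have total probability $1+O(\zeta)$ in $H$ and $1-\delta+O(\zeta)$ in $L$.

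Let $o_j(a)$ be the restriction of $a$ to $\cN_j$. Expanding the products gives
\[
V_N(\cN)=C+\zeta\sum_{j\in G_r}\sum_a\sum_{z\in Z(o_j(a))}\nu_z\Bigl[(1-\mu)(1-\delta)^{m_r}\PP_L(a)-\mu\lambda_z\PP_H(a)\Bigr]+O(\zeta^2).
\]
The same formula holds for $\hN$, with the same $C=C(\zeta)$. Group the histories $a$ by the observation they induce, and write $g(o)$ for the cell of $o$. Then
\[
V_N(\cN)=C+\zeta(1-\mu)(1-\delta)^{m_r}\sum_{j\in G_r}\sum_{o}P^L_{g(o)}F_{g(o)}+o(\zeta),
\]
where $o$ ranges over the regular nonzero observations of $\cN_j$. By \eqref{eq:F} and Lemma~\ref{lem:cells}, the double sum is zero for $\hN$ and strictly negative for $\cN$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
\textbf{Sufficiency.} Fix $t$ and then $\zeta$ small enough for the finitely many comparisons above. Every signal has positive probability in both states. By Lemmas~\ref{lem:pin} and~\ref{lem:last}, $\hN$ is strictly better than every other network in $\cF$.

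Let $\cN\notin\cF$, and let $\cN^+\in\cF$ be obtained by letting $N$ observe everyone. If $\cN^+\neq\hN$, then $V_N(\cN)\leq V_N(\cN^+)<V_N(\hN)$.

If $\cN^+=\hN$, choose $i\leq n$ with $i\notin\cN_N$. In $\cN$, agent $N$ cannot distinguish the zero history from the history in which only $i$ chooses $1$. Both have positive probability, since every agent chooses $0$ with positive probability after every observation that occurs. There are two cases.
\begin{itemize}
\item If $i\in G_r$, both histories are regular. With signal $l$, agent $N$ strictly prefers $0$ at the first and $1$ at the second.
\item If $i\notin G_r$, the second history is irregular. With signal $h$, she strictly prefers $1$ at the first and, by Lemma~\ref{lem:limit}(iii), $0$ at the second.
\end{itemize}
In either case, pooling the two histories strictly lowers her payoff. Thus the environment rationalizes $\hN$.

\textbf{Necessity.} Suppose that a homogeneous environment rationalizes $\cN$. Then $\cN\in\cF$. Take $i<n$ with $i\notin\cN_{i+1}$. Exchanging the names of $i$ and $i+1$ gives a valid network with the same value of $V_N$, so it must be $\cN$ itself. Hence $\cN_i=\cN_{i+1}$, and each later agent observes both $i$ and $i+1$ or neither.

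Divide $\{1,\dots,n\}$ into intervals by starting a new one at each agent who observes her immediate predecessor. Agents in the same interval have the same neighborhood, and each later agent observes all or none of them. The first agent of each interval after the first observes a member of the preceding interval, and therefore all of it. So $\cN$ is layered.
\end{proof}

\section{Proof of Proposition \ref{prop:cycles}}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
In all three networks, each of agents $7,\dots,12$ observes two conditionally independent and identically distributed actions. Her rule depends only on her signal and on how many of the two actions equal $1$. It is the same rule in all three networks.

For $a\in\{0,1\}^6$, let $k(a)$ be the number of ones, and let $e_j(a)$ be the number of observed pairs containing $j$ ones. The probability of $a$ in each state depends only on $k(a)$. Given $a$ and the state, the law of the remaining predecessors' actions depends, up to their order, only on $e_0(a),e_1(a),e_2(a)$. Therefore
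\[
V_N=\sum_{a\in\{0,1\}^6}\Phi\bigl(k(a),e_0(a),e_1(a),e_2(a)\bigr)
\]
for a function $\Phi$ common to the three networks. It suffices to prove the asserted identity for the generating polynomials
\[
Z=\sum_ax^{k(a)}y_0^{e_0(a)}y_1^{e_1(a)}y_2^{e_2(a)}.
\]

Let $T$ be the $2\times2$ matrix with entries $T_{bb'}=x^{b'}y_{b+b'}$ for $b,b'\in\{0,1\}$. A cycle of length $m$ contributes the factor $\operatorname{tr}T^m$ to $Z$. If $u$ and $w$ are the eigenvalues of $T^2$, then
\[
Z^{6}=u^3+w^3,\qquad Z^{4,2}=(u^2+w^2)(u+w),\qquad Z^{2,2,2}=(u+w)^3 .
\]
Expanding gives $Z^{4,2}=\frac23Z^{6}+\frac13Z^{2,2,2}$.
\end{proof}

\end{document}
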